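# A short elementary proof of the coarse separator theorem for biclique-induced-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Codsi and Kaneshiro proved the following theorem. Suppose that a graph has no $K_{t,t}$ induced minor and no clique of size $s$, and that all its induced subgraphs have balanced separators covered by $k$ balls of radius $r$. Then it has a tree decomposition whose bags are internally covered by $\mathrm{poly}(ks)$ balls of the same radius. We give a short self-contained proof of this theorem, and of their accompanying theorem on deleting few vertices to make all balls light. The only outside result we use is the Erdős–Szekeres bound on Ramsey numbers.

## 1. Introduction

Graphs are finite and simple. For $Q\subseteq V(G)$, let $N^r_G[Q]$ be the set of vertices at distance at most $r$ from $Q$ in $G$. An *$r$-ball* of $G$ is a set $N_G^r[v]=N_G^r[\{v\}]$ with $v\in V(G)$.

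A set $B\subseteq V(G)$ is *$(k,r)$-coverable* in $G$ if it is contained in the union of at most $k$ $r$-balls of $G$. It is *internally $(k,r)$-coverable* if it is $(k,r)$-coverable in $G[B]$. A tree decomposition is *internally $(k,r)$-coverable* if all its bags are.

Given nonnegative weights on $V(G)$, a *balanced separator* is a vertex set whose deletion leaves only components with at most half of the total weight. The graph $G$ is *$(k,r)$-separable* if every induced subgraph $H$ of $G$ has, for every choice of weights on $V(H)$, a balanced separator that is $(k,r)$-coverable in $H$.

We prove the main theorem of Chudnovsky, Codsi and Kaneshiro [5, Theorem 1.5].

**Theorem 1.** *For all integers $r\ge0$ and $t\ge1$ there is a polynomial $p$ such that the following holds for all integers $k,s\ge 1$. If $G$ is $(k,r)$-separable, has no $K_{t,t}$ induced minor, and has no clique of size $s$, then $G$ has an internally $(p(ks),r)$-coverable tree decomposition.*

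On the way we prove their second theorem [5, Theorem 1.6], to which most of their paper is devoted. It has since been applied to the tree-independence number in [4].

**Theorem 2.** *For all integers $\rho\ge0$ and $t\ge1$ there is a polynomial $f$ such that the following holds for all integers $C,s\ge1$. Let $G$ have no $K_{t,t}$ induced minor and no clique of size $s$, and let $Y\subseteq V(G)$. Then there is $X\subseteq V(G)$ with $|X|\le f(Cs)$ such that every $\rho$-ball of $G-X$ contains at most $|Y|/C$ vertices of $Y$.*

### Previous work

Robertson and Seymour [15] showed that small balanced separators give small treewidth. Abrishami, Czyżewska, Kluk, Pilipczuk, Pilipczuk and Rzążewski [1] conjectured a coarse analogue, with balls in place of vertices, and proved it for graphs of bounded doubling dimension. Chudnovsky and Hickingbotham [7] treated $(k,1)$-separable graphs with no induced $K_{t,t}$, covering the bags by balls of radius $2$.

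To my knowledge, the proof in [5] is the only previous proof of Theorem 1. Besides Ramsey's theorem, it relies on four results:

- the theorem of Chudnovsky, Codsi, Lokshtanov, Milanič and Sivashankar [6, Theorem 5.1], which supplies the case of radius one;
- the polynomial $\chi$-boundedness of $K_{t,t}$-induced-minor-free graphs, from Bourneuf, Bucić, Cook and Davies [3];
- the Ding–Seymour–Winkler theorem on hitting sets in hypergraphs [8];
- a Ramsey-type lemma of Lozin and Razgon [13].

Statements like Theorem 2 are also known for nowhere dense classes (Nešetřil and Ossona de Mendez [14]; see also [2]). For fixed $s$ and $t$, our graphs form such a class by a theorem of Dvořák [9]. These qualitative results do not by themselves give polynomial bounds. Related results in which balls are deleted instead of vertices appear in [11].

### What is new

Our contribution is a simpler proof, which uses none of the results above. We keep the outline of [5]. Theorem 2 is proved by induction on the radius, by finding many small disjoint connected sets attached to one stable set. Theorem 1 then follows by a Robertson–Seymour recursion, as in [5, 7]. There are three changes.

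1. **No colouring.** Lemma 3 is a polynomial substitute for the Lozin–Razgon lemma, proved in a few lines by counting in the style of Kővári, Sós and Turán [12]. It applies directly in $G$. This removes $\chi$-boundedness, the passage to a layered bipartite subgraph, and the detour through independence numbers.

2. **No hypergraph theorem.** In [5] the connected sets are found one at a time by a second, inner induction. Each step applies the Ding–Seymour–Winkler theorem, with a parameter bounded by constructing a subdivided clique as an induced minor. We instead fix the stable set first, by one double count, and then take a *maximal* family of disjoint connected sets attached to it. This also works for radius one, so the induction starts at the trivial radius zero.

3. **A simpler recursion.** We induct on the number of vertices not yet covered. This removes the minimum cover of the whole graph, the second separator and the second application of Theorem 2, which [5] uses to show that its recursion terminates.

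Sections 2–4 contain the whole proof.

## 2. Many small sets contain anticomplete ones

We use the following form of Ramsey's theorem [10].

> **(R)** For integers $a,t\ge1$, every graph with at least $a^t$ vertices has a clique of size $a$ or a stable set of size $t$.

Indeed, $R(1,t)=R(a,1)=1$, and inductively $R(a,t)\le R(a-1,t)+R(a,t-1)\le (a-1)^t+a^{t-1}\le a^t$.

From now on, fix $s,t\ge1$, put $q=s^t$, and let $G$ be any graph with no $K_{t,t}$ induced minor and no clique of size $s$. By (R), any $q$ vertices of $G$ include a stable set of size $t$. A set of size at most $n$ has at most $n^t$ subsets of size $t$, so the pigeonhole principle gives the following.

> **(P)** Let $Z\subseteq V(G)$ with $|Z|\le n$. Given $\ell\ge1$ subsets of $Z$, not necessarily distinct and each of size at least $q$, some stable set of size $t$ is contained in at least $\ell/n^t$ of them.

Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. For an integer $d\ge1$, put
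$$M_d=\bigl(dq+q(d^2q)^t\bigr)^t .$$

**Lemma 3.** *Among any $M_d$ pairwise disjoint subsets of $V(G)$, each of size at most $d$, some $t$ are pairwise anticomplete.*

*Proof.* Suppose not. Apply (R) to the graph whose vertices are the given sets, two being adjacent if an edge of $G$ joins them. We obtain $dq+q(d^2q)^t$ sets, every two of which are joined by an edge. Let $Z$ be the union of $dq$ of them, so $|Z|\le d^2q$.

Each of the other $q(d^2q)^t$ sets sends at least $dq$ edges to $Z$, so we can choose in it a vertex with at least $q$ neighbours in $Z$. The chosen vertices are distinct and lie outside $Z$. By (P), applied to their neighbourhoods in $Z$, some $q$ of them are adjacent to every vertex of one stable set $A\subseteq Z$ of size $t$. These $q$ vertices include a stable set of size $t$, which together with $A$ induces $K_{t,t}$. This is a contradiction. ∎

## 3. Making all balls light

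Define $f_0(C)=C$ and, for $\rho\ge1$,
$$f_\rho(C)=f_{\rho-1}(C')+n,\qquad\text{where}\quad n=2qC\quad\text{and}\quad C'=\rho t\,M_{\rho t}\,n^{t+1}. \tag{1}$$

By induction, $f_\rho(C)$ is a polynomial in $C$ and $s$ whose coefficients are nonnegative integers depending only on $\rho$ and $t$. Replacing both variables by $Cs$ bounds it by a polynomial in $Cs$. So the next lemma proves Theorem 2.

**Lemma 4.** *For all integers $\rho\ge0$ and $C\ge1$ and every $Y\subseteq V(G)$, there is $X\subseteq V(G)$ with $|X|\le f_\rho(C)$ such that every $\rho$-ball of $G-X$ contains at most $|Y|/C$ vertices of $Y$.*

*Proof.* We use induction on $\rho$. For $\rho=0$, take $X=Y$ if $|Y|\le C$, and $X=\emptyset$ otherwise.

Let $\rho\ge1$, and let $n$ and $C'$ be as in (1). By induction there is a set $X'$ of at most $f_{\rho-1}(C')$ vertices such that every $(\rho-1)$-ball of $H=G-X'$ contains at most $|Y|/C'$ vertices of $Y$.

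Call $z\in V(H)$ *heavy* if $|N_H^\rho[z]\cap Y|>|Y|/C$. If there are fewer than $n$ heavy vertices, then adding them to $X'$ gives the required set $X$, since deleting vertices only shrinks balls. So suppose, for a contradiction, that $Z$ is a set of $n$ heavy vertices.

*Step 1: a stable set that is close to much of $Y$.* For $y\in Y$, let $Z_y=\{z\in Z: y\in N_H^\rho[z]\}$. Let $\ell$ be the number of $y\in Y$ with $|Z_y|\ge q$. Double counting gives
$$2q|Y|=\frac{n|Y|}{C}<\sum_{y\in Y}|Z_y|\le q|Y|+n\ell ,$$
so $\ell>|Y|/n$. By (P), there is a stable set $A\subseteq Z$ of size $t$ such that $Y_A=\{y\in Y: A\subseteq Z_y\}$ satisfies
$$|Y_A|>|Y|/n^{t+1}. \tag{2}$$

*Step 2: a maximal family.* A *connector* is a set $J\subseteq V(H)\setminus A$ of at most $\rho t$ vertices that induces a connected subgraph and contains a neighbour of every vertex of $A$. No $t$ connectors are pairwise anticomplete, since contracting each to a single vertex would give, together with $A$, a $K_{t,t}$ induced minor.

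Take a maximal family $\mathcal J$ of pairwise disjoint connectors, and let $U$ be the union of $A$ and all members of $\mathcal J$. By Lemma 3, $|\mathcal J|\le M_{\rho t}-1$, and so $|U|\le\rho t\,M_{\rho t}$. Hence
$$|N_H^{\rho-1}[U]\cap Y|\le \rho t\,M_{\rho t}\cdot\frac{|Y|}{C'}=\frac{|Y|}{n^{t+1}} .$$

By (2), some $y\in Y_A$ lies outside $N_H^{\rho-1}[U]$. Since $A\subseteq U$, the distance in $H$ from $y$ to each $a\in A$ is exactly $\rho$. For each $a\in A$, take a shortest path in $H$ from $y$ to $a$ and remove its end $a$. Let $J$ be the union of the vertex sets of the resulting paths.

The set $J$ is connected, has at most $\rho t$ vertices, and contains a neighbour of every vertex of $A$. It lies in $N_H^{\rho-1}[y]$, so it is disjoint from $U$. Thus $J$ is a connector disjoint from every member of $\mathcal J$, contrary to maximality. ∎

## 4. The tree decomposition

Assume now that $G$ is also $(k,r)$-separable, and put
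$$m=f_{2r}(4k)+k+1 .$$
This is bounded by a polynomial in $ks$ that depends only on $r$ and $t$. So Theorem 1 is the case $H=G$, $Y=\emptyset$ of the next lemma.

**Lemma 5.** *Let $H$ be an induced subgraph of $G$, and let $Y\subseteq V(H)$ with $|Y|\le4m$. Then $H$ has an internally $(5m,r)$-coverable tree decomposition in which some bag contains $N^r_H[Y]$.*

*Proof.* For any $Q\subseteq V(H)$, a path of $H$ of length at most $r$ that starts in $Q$ stays inside $N_H^r[Q]$. This gives the following fact.

> **(B)** If an induced subgraph $H'$ of $H$ contains $N_H^r[Q]$, then $N_{H'}^r[Q]=N_H^r[Q]$. In particular, $N_H^r[Q]$ is internally $(|Q|,r)$-coverable.

We use induction on $|V(H)\setminus N_H^r[Y]|$. If this is zero, the single bag $V(H)$ suffices. Otherwise, choose a vertex $v\in V(H)\setminus N_H^r[Y]$.

*The root bag.* By Lemma 4, applied to $H$, there is $X\subseteq V(H)$ with $|X|\le f_{2r}(4k)$ such that every $2r$-ball of $H-X$ contains at most $|Y|/(4k)\le m/k$ vertices of $Y$.

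Apply separability to $H-X$, with weight $1$ on $Y\setminus X$ and weight $0$ elsewhere. A superset of a balanced separator is again a balanced separator. So there is $S\subseteq V(H)\setminus X$ with $|S|\le k$ such that every component of
$$H^-=H-\bigl(X\cup N^r_{H-X}[S]\bigr)$$
contains at most $2m$ vertices of $Y$. Put
$$W=X\cup S\cup\{v\},\qquad B=N_H^r[Y\cup W].$$
Then $|W|\le m$, so $B$ is internally $(5m,r)$-coverable by (B). It also contains $N_H^r[Y]$.

*The components.* Let $D$ be the vertex set of a component of $H-B$. Since $B\supseteq X\cup N^r_{H-X}[S]$, the set $D$ lies in a component of $H^-$, with vertex set $K$ say. Put
$$Y_D=W\cup(Y\cap K)\cup\bigl(Y\cap N^{2r}_{H-X}[S]\bigr),\qquad B_D=N_H^r[Y_D].$$
Then $B_D\subseteq B$, and $|Y_D|\le m+2m+k\cdot(m/k)=4m$. We claim that
$$\text{every vertex }u\in V(H)\setminus D\text{ with a neighbour in }D\text{ belongs to }B_D. \tag{3}$$

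Certainly $u\in B$. If $u\in N_H^r[W]$, we are done. Otherwise $H$ has a path $P$ of length at most $r$ from $u$ to some $y\in Y$, and $P$ avoids $X$ because $X\subseteq W$.

- If $P$ meets $N^r_{H-X}[S]$, then $y\in N^{2r}_{H-X}[S]$.
- If it does not, then $D\cup V(P)$ is connected in $H^-$, so $y\in K$.

In both cases $y\in Y_D$, which proves (3).

Let $H_D=H[D\cup B_D]$. By (B), $N^r_{H_D}[Y_D]=B_D$, and so $V(H_D)\setminus N^r_{H_D}[Y_D]=D$. This is a proper subset of $V(H)\setminus N^r_H[Y]$, because $v\notin D$. By induction, $H_D$ has an internally $(5m,r)$-coverable tree decomposition $\mathcal T_D$ with a node $x_D$ whose bag contains $B_D$.

*Gluing.* Take the disjoint union of the decompositions $\mathcal T_D$, add a new node with bag $B$, and join it to every $x_D$. By (3), every vertex and every edge of $H$ lies in $H[B]$ or in some $H_D$, and hence in a bag.

A vertex of $D$ occurs only in $\mathcal T_D$. A vertex of $B$ that occurs in $\mathcal T_D$ belongs to $B_D$, so it occurs both at $x_D$ and at the new node. Therefore the nodes at which any given vertex occurs form a subtree, and we have a tree decomposition of $H$.

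Internal coverability of a bag depends only on the subgraph it induces, so every bag is internally $(5m,r)$-coverable. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

**An explicit degree.** Put $g=s^{(t+1)^2}$. In (1) we have $M_{\rho t}=O_{\rho,t}(s^{t^2(t+1)})$ and $n^{t+1}=O_t(s^{t(t+1)}C^{t+1})$, so $gC'=O_{\rho,t}\bigl((gC)^{t+1}\bigr)$. By induction,
$$f_\rho(C)=O_{\rho,t}\Bigl((gC)^{(t+1)^\rho}\Bigr).$$
Thus the polynomial in Theorem 1 can be taken to have degree $(t+1)^{2r+2}$.

**A weaker hypothesis.** The absence of a $K_{t,t}$ induced minor is used only at the end of Lemma 3 and in Step 2 of Lemma 4, there with $\rho\le 2r$. So for $r\ge1$, Theorem 1 remains true if we forbid only those induced minor models of $K_{t,t}$ in which the branch sets on one side are single vertices and those on the other side have at most $2rt$ vertices.

## References

[1] T. Abrishami, J. Czyżewska, K. Kluk, Ma. Pilipczuk, Mi. Pilipczuk and P. Rzążewski, *On coarse tree decompositions and coarse balanced separators*, arXiv:2502.20182, 2025.

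[2] É. Bonnet, S. Braunfeld, I. Eleftheriadis, C. Geniet, N. Mählmann, Mi. Pilipczuk, W. Przybyszewski and S. Toruńczyk, *Separability properties of monadically dependent graph classes*, arXiv:2505.11144, 2025.

[3] R. Bourneuf, M. Bucić, L. Cook and J. Davies, *On polynomial degree-boundedness*, Advances in Combinatorics, 2024.

[4] M. Chudnovsky, J. Codsi, Ajaykrishnan E S and D. Lokshtanov, *Induced-minor-closed classes have linear, square-root, or sub-polynomial tree-independence*, arXiv:2607.12090, 2026.

[5] M. Chudnovsky, J. Codsi and C. Kaneshiro, *Coarse balanced separators in biclique-induced-minor-free graphs*, arXiv:2606.14974, 2026.

[6] M. Chudnovsky, J. Codsi, D. Lokshtanov, M. Milanič and V. Sivashankar, *Tree independence number V. Walls and claws*, preprint, 2025.

[7] M. Chudnovsky and R. Hickingbotham, *Coarse balanced separators and tree-decompositions*, preprint, 2025.

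[8] G. Ding, P. Seymour and P. Winkler, *Bounding the vertex cover number of a hypergraph*, Combinatorica 14 (1994), 23–34.

[9] Z. Dvořák, *Induced subdivisions and bounded expansion*, European J. Combin. 69 (2018), 143–148.

[10] P. Erdős and G. Szekeres, *A combinatorial problem in geometry*, Compositio Math. 2 (1935), 463–470.

[11] A. Filtser, H. Le, N. Mählmann, Ma. Pilipczuk and Mi. Pilipczuk, *Fatness and flatness*, arXiv:2607.21474, 2026.

[12] T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. 3 (1954), 50–57.

[13] V. Lozin and I. Razgon, *Tree-width dichotomy*, European J. Combin. 103 (2022), 103517.

[14] J. Nešetřil and P. Ossona de Mendez, *Structural sparsity*, Russian Math. Surveys 71 (2016), 79–107.

[15] N. Robertson and P. D. Seymour, *Graph minors. II. Algorithmic aspects of tree-width*, J. Algorithms 7 (1986), 309–322.
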